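\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemmaAlph}{Lemma}
\renewcommand{\thelemmaAlph}{\Alph{lemmaAlph}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the gradient estimate for the planar Lam\'e system with partially infinite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise gradient estimate of Bao, Li and Li for a planar elastic body containing two nearly touching rigid inclusions. The proof uses four explicit test functions and the classical local Schauder estimate. It needs no decomposition of the solution, no iteration and no singular solutions.
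\end{abstract}

\section{Introduction}

This paper concerns a planar elastic body with two rigid inclusions. The body is a bounded open set $\Omega\subset\R^2$ whose boundary is of class $C^2$. The inclusions $D_1,D_2$ are strictly convex open sets of class $C^{2,\gamma}$, $0<\gamma<1$, such that
\begin{equation}\label{omega}
\begin{array}{l}
\overline D_1,\overline D_2\subset\Omega,\qquad \partial D_1\mbox{ and }\partial D_2\mbox{ have curvature at least }\kappa_0>0,\\[1mm]
\epsilon:=\dist(D_1,D_2)>0,\qquad \dist(D_1\cup D_2,\partial\Omega)>\kappa_1>0.
\end{array}
\end{equation}
Let $P_i\in\partial D_i$ be the points with $|P_1-P_2|=\epsilon$, and let $\overline{P_1P_2}$ be the segment between them. The region $\wO:=\Omega\setminus\overline{D_1\cup D_2}$ is filled with an isotropic material whose Lam\'e constants satisfy
\begin{equation}\label{lame}
\delta_0\le\mu,\ \lambda+\mu\le 1/\delta_0
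\end{equation}
for some $\delta_0>0$. A displacement $u=(u^1,u^2)^T$ has strain and stress
\[
e(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big),\qquad
\mathbb C^0e(u)=\lambda(\nabla\cdot u)I+2\mu e(u).
\]
On a connected open set, the displacements with zero strain are the linear combinations of
\[
\psi^1=(1,0)^T,\qquad\psi^2=(0,1)^T,\qquad\psi^3=(x_2,-x_1)^T.
\]
With $\vec n$ the outer unit normal of $D_i$, and with $\pm$ marking limits from outside and inside $D_i$, the equilibrium equations are
\begin{equation}\label{main}
\begin{cases}
\mathcal L_{\lambda,\mu}u:=\nabla\cdot(\mathbb C^0e(u))=0&\mbox{in }\wO,\\
u|_+=u|_-&\mbox{on }\partial D_1\cup\partial D_2,\\
e(u)=0&\mbox{in }D_1\cup D_2,\\
\int_{\partial D_i}\big(\mathbb C^0e(u)\vec n\big)\big|_+\cdot\psi^\alpha=0,&i=1,2,\ \alpha=1,2,3,\\
u=\varphi&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}

For inclusions of fixed finite stiffness, $\nabla u$ stays bounded as $\epsilon\to0$. This was suggested by computations of Babu\v ska, Andersson, Smith and Levin \cite{basl}. It was proved for scalar equations by Bonnetier and Vogelius \cite{bv} and Li and Vogelius \cite{lv}, and for systems by Li and Nirenberg \cite{ln}. An infinite coefficient changes the picture. In the scalar analogue of \eqref{main} the gradient can grow like $\epsilon^{-1/2}$; see Ammari, Kang and Lim \cite{akl}, Yun \cite{yun}, and Bao, Li and Yin \cite{bly}.

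For the system \eqref{main}, where the maximum principle is unavailable, the upper bound $\epsilon^{-1/2}$ is due to Bao, Li and Li \cite{bll}, who treated higher dimensions in \cite{bll2}. Kang and Yu \cite{ky} found a second proof for smoother inclusions, based on layer potentials and on singular solutions built from nuclei of strain. They also showed that the rate is attained; see \cite{li} for further lower bounds. The subject is surveyed by Dong and Yang \cite{dy}.

We call a constant \emph{universal} if it depends only on $\kappa_0,\kappa_1,\gamma,\delta_0$, the $C^{2,\gamma}$ norms of $\partial D_1$ and $\partial D_2$, the $C^2$ norm of $\partial\Omega$, and $|\Omega|$. As usual, the norm of a boundary is understood to control the size of its charts and its diameter. (For connected $\Omega$, the diameter is already controlled by the charts and $|\Omega|$.) The letter $C$ always stands for a universal constant, which may change at each occurrence. Our purpose is to give a short proof of the main theorem of \cite{bll}.

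\begin{theorem}[Bao, Li and Li]\label{thm}
Suppose that \eqref{omega} and \eqref{lame} hold, that $0<\epsilon<1$, and that $\varphi\in C^{1,\gamma}(\partial\Omega;\R^2)$. Then every solution $u\in H^1(\Omega;\R^2)\cap C^1(\overline{\wO};\R^2)$ of \eqref{main} satisfies
\begin{equation}\label{est}
|\nabla u(x)|\le
\begin{cases}
\dfrac{C\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}}{\sqrt\epsilon+\dist(x,\overline{P_1P_2})},&x\in\wO,\\[4mm]
C\|\varphi\|_{C^{1,\gamma}(\partial\Omega)},&x\in D_1\cup D_2.
\end{cases}
\end{equation}
Consequently $\|\nabla u\|_{L^\infty(\Omega)}\le C\epsilon^{-1/2}\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}$.
\end{theorem}

In \cite{bll}, $u$ is written as a combination of the solutions of seven Dirichlet problems. Their gradients are bounded pointwise by iterating local energy inequalities, and by a theorem on narrow regions from \cite{llby}. These bounds are used to estimate the entries of a $3\times3$ stiffness matrix. Cramer's rule then shows that the relative translation of the inclusions is $O(\sqrt\epsilon)$. This scheme is still in use; see \cite{llz} for a recent instance.

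We work with $u$ itself and argue in the opposite order. First, testing the equation with a function that is affine across the gap bounds the relative translation. This step uses only the bound on the total energy. Second, we apply Caccioppoli's inequality once, on a piece of the gap that is about $L$ times as long as it is wide. For the weighted maximum $M$ of $|\nabla u|$ this gives $M\le C(L+M/\sqrt L)$, and a fixed large $L$ finishes the proof.

Several ingredients are borrowed. The function $\bar u$ of Section \ref{sec3} goes back to Keller \cite{keller}. The $L^2$ bound on its tangential derivative, the integration by parts that exploits this bound, the cancellation \eqref{odd}, and the use of local energy and regularity estimates at the scale of the gap all occur in \cite{bll}, where they are applied to the auxiliary solutions. For scalar nonlinear equations, the potential difference was read off from the flux through the gap by Gorb and Novikov \cite{gn} and by Dong, Yang and Zhu \cite{dyz}, in arguments that use the maximum principle. Absorbing a weighted supremum is a standard device in Schauder theory; see \cite{simon}.

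Section \ref{sec2} states the key estimates as Proposition \ref{prop} and derives Theorem \ref{thm} from them. Sections \ref{sec3} and \ref{sec4} contain the proof of the proposition.

\section{Outline of the proof of Theorem \ref{thm} and a classical local estimate}\label{sec2}

By homogeneity we may assume that $\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}\le1$. Choose coordinates in which $P_1=(0,\epsilon/2)$ and $P_2=(0,-\epsilon/2)$. The third line of \eqref{main} means that
\[
u=a_i+b_i\psi^3\quad\mbox{in }D_i,\qquad\mbox{with }a_i\in\R^2,\ b_i\in\R.
\]
Set
\[
\rho(x):=\sqrt{\epsilon+|x|^2},\qquad M:=\sup_{\wO}\rho\,|\nabla u|.
\]
The function $\rho$ is $1$-Lipschitz, and $\rho\le C$ in $\overline\Omega$. The number $M$ is finite because $u\in C^1(\overline{\wO})$. We have to bound it independently of $\epsilon$.

\begin{prop}\label{prop}
There are universal constants $C$ and $R\in(0,1)$ such that
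\begin{gather}
\|\nabla u\|_{L^2(\Omega)}+|b_1|+|b_2|\le C,\label{p1}\\
|a_1-a_2|\le C\sqrt\epsilon\qquad\mbox{if }\epsilon\le R^2,\label{p2}
\end{gather}
and, for all $z\in\wO$ and all $L\ge2$,
\begin{equation}\label{p3}
\|\nabla u\|_{L^2(\wO\cap B_{\rho(z)^2}(z))}\le C\rho(z)\Big(L+\frac M{\sqrt L}\Big).
\end{equation}
\end{prop}

To pass from $L^2$ bounds to pointwise bounds we use the classical interior and boundary $C^{1,\gamma}$ estimate for elliptic systems; see \cite{adn} and \cite[Chapter 5]{gm}. It is the only result we quote. It concerns a single smooth boundary, so no narrow region is involved.

\begin{lemmaAlph}\label{lemA}
Let $U\subset\R^2$ be open with compact $C^2$ boundary, and let $f\in C^{1,\gamma}(\partial U;\R^2)$, $z\in U$ and $0<r\le1$. Suppose that $v\in H^1(U\cap B_r(z);\R^2)$ solves $\mathcal L_{\lambda,\mu}v=0$ in $U\cap B_r(z)$, with $v=f$ on $\partial U\cap B_r(z)$. Then
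\[
|\nabla v(z)|\le K\Big(r^{-1}\|\nabla v\|_{L^2(U\cap B_r(z))}+\|f\|_{C^{1,\gamma}(\partial U)}\Big),
\]
where $K$ depends only on $\gamma$, $\delta_0$ and the $C^2$ norm of $\partial U$.
\end{lemmaAlph}

The dependence on $r$ comes from the substitution $x=z+ry$, which only flattens the boundary.

Next we find disks on which the lemma applies. The lower boundary of $D_1$ is a graph whose second derivative is at least $\kappa_0$. Hence
\begin{equation}\label{parabola}
x_2\ge\tfrac12(\epsilon+\kappa_0x_1^2)\ \mbox{ on }\overline D_1,
\quad\mbox{and likewise}\quad
x_2\le-\tfrac12(\epsilon+\kappa_0x_1^2)\ \mbox{ on }\overline D_2.
\end{equation}
In particular $\rho(p)^2\le Cp_2$ for $p\in\overline D_1$. If $x\in\overline\Omega$ and $x_2\le0$, then $p_2\le|x-p|$, so
\[
\rho(x)^2\le\rho(p)^2+C|x-p|\le C|x-p|.
\]
If $x_2\ge0$, the same holds for $p\in\overline D_2$. Together with \eqref{omega}, this gives a universal $c\in(0,1)$ such that
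\begin{equation}\label{sep}
\dist(x,E)+\dist(x,F)\ge2c\rho(x)^2,\qquad x\in\overline\Omega,
\end{equation}
whenever $E,F$ are two of the three sets $\overline D_1$, $\overline D_2$, $\partial\Omega$. We decrease $c$ so that $c\rho^2\le1$ in $\overline\Omega$.

\begin{proof}[Proof of Theorem \ref{thm}, assuming Proposition \ref{prop}]
In $D_i$ we have $|\nabla u|=\sqrt2\,|b_i|\le C$ by \eqref{p1}.

Let $z\in\wO$ and $r=c\rho(z)^2$. By \eqref{sep}, the disk $B_r(z)$ meets at most one of $\overline D_1$, $\overline D_2$, $\partial\Omega$. If it meets $\overline D_i$, apply Lemma \ref{lemA} with $U=\R^2\setminus\overline D_i$, $v=u-a_i$ and $f=b_i\psi^3$. Otherwise apply it with $U=\Omega$, $v=u$ and $f=\varphi$. In both cases
\[
\rho(z)|\nabla u(z)|\le\frac C{\rho(z)}\|\nabla u\|_{L^2(\wO\cap B_{\rho(z)^2}(z))}+C.
\]
Insert \eqref{p3} and take the supremum over $z$. We obtain a universal $C_0\ge1$ with
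\[
M\le C_0\Big(L+\frac M{\sqrt L}\Big)\qquad\mbox{for all }L\ge2.
\]
Since $M<\infty$, the choice $L=4C_0^2$ gives $M\le8C_0^3$. Finally $0\in\overline{P_1P_2}$, so $\sqrt\epsilon+\dist(x,\overline{P_1P_2})\le2\rho(x)$, and \eqref{est} follows.
\end{proof}

\section{Estimates of $b_1$, $b_2$ and $a_1-a_2$}\label{sec3}

We begin with a convenient weak form of \eqref{main}. Call $v\in H^1_0(\Omega;\R^2)$ \emph{admissible} if $e(v)=0$ in $D_1\cup D_2$. For such $v$, Green's formula in $\wO$ and \eqref{main} give $\int_\Omega\mathbb C^0e(u):\nabla v=0$. Recall that
\begin{equation}\label{swap}
\int_\Omega\partial_1f\,\partial_2\phi=\int_\Omega\partial_2f\,\partial_1\phi,
\qquad f\in H^1(\Omega),\ \phi\in H^1_0(\Omega),
\end{equation}
since both sides equal $-\int_\Omega f\,\partial_1\partial_2\phi$ when $\phi\in C_c^\infty(\Omega)$. Thus $\int_\Omega(\nabla u)^T:\nabla v=\int_\Omega(\nabla\cdot u)(\nabla\cdot v)$, and therefore
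\begin{equation}\label{weak}
\int_\Omega Q(\nabla u,\nabla v)=0\qquad\mbox{for every admissible }v,
\end{equation}
where $Q(A,B):=\mu\,A:B+(\lambda+\mu)\tr A\tr B$. By \eqref{lame}, $Q$ is an inner product on all $2\times2$ matrices, with $\delta_0|A|^2\le Q(A,A)\le3\delta_0^{-1}|A|^2$.

\subsection{Boundedness of the energy and of $b_1$, $b_2$}

\begin{proof}[Proof of \eqref{p1}]
Extend $\varphi$ into $\Omega$ and cut it off within distance $\kappa_1$ of $\partial\Omega$. The resulting function $\Phi$ vanishes on $D_1\cup D_2$ and has $\|\nabla\Phi\|_{L^2(\Omega)}\le C$. Taking $v=u-\Phi$ in \eqref{weak} and using the Cauchy--Schwarz inequality, we get $\|\nabla u\|_{L^2(\Omega)}\le C$. Each $D_i$ contains a disk of universal radius, and $2b_i^2|D_i|=\int_{D_i}|\nabla u|^2$. Hence $|b_i|\le C$.
\end{proof}

\subsection{The narrow region and the function $\bar u$}\label{sec32}

Fix a universal $R\in(0,1)$ so small that the following holds whenever $\epsilon\le R^2$. Over $|x_1|\le2R$, the arc of $\partial D_i$ through $P_i$ is a graph $x_2=h_i(x_1)$, with
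\begin{equation}\label{h}
h_1(0)=-h_2(0)=\frac\epsilon2,\qquad h_i'(0)=0,\qquad\|h_i\|_{C^{2,\gamma}([-2R,2R])}\le C,
\end{equation}
and the sets $\Omega_r:=\{|x_1|<r,\ h_2(x_1)<x_2<h_1(x_1)\}$ satisfy
\begin{equation}\label{neck}
\overline{\Omega_{2R}}\cup B_R(0)\subset\Omega,\qquad\wO\cap B_R(0)\subset\Omega_R.
\end{equation}
This is possible because $D_i$ contains a disk of universal radius tangent to $\partial D_i$ at $P_i$, and $\dist(P_i,\partial\Omega)>\kappa_1$.

For the rest of this section let $\epsilon\le R^2$. Denote the width of the gap by $\delta:=h_1-h_2$. By \eqref{parabola} and \eqref{h},
\begin{equation}\label{delta}
\epsilon+\kappa_0t^2\le\delta(t)\le\epsilon+Ct^2,\qquad|h_i(t)|\le C\delta(t),\qquad|h_i'(t)|\le C|t|
\end{equation}
for $|t|\le2R$. It follows that
\begin{equation}\label{comp}
C^{-1}\rho(x)^2\le\delta(x_1)\le C\rho(x)^2\qquad\mbox{in }\Omega_{2R}.
\end{equation}

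In $\Omega_{2R}$, the function $k:=(x_2-h_2(x_1))/\delta(x_1)$ takes values in $[0,1]$ and satisfies
\[
\partial_2k=\frac1\delta,\qquad|\partial_1k|=\frac{|h_2'+k\delta'|}{\delta}\le\frac{C|x_1|}\delta.
\]
To extend it to $\Omega$, let $d_1:=\dist(\cdot,D_1)$, $d_2:=\dist(\cdot,D_2\cup\partial\Omega)$ and $\theta:=d_2/(d_1+d_2)$. Then $\theta=k$ on the top and bottom of $\Omega_{2R}$, and $|\nabla\theta|\le(d_1+d_2)^{-1}\le C\rho^{-2}$ by \eqref{sep}. Take $\zeta\in C_c^\infty((-2R,2R);[0,1])$ with $\zeta=1$ on $[-R,R]$ and $|\zeta'|\le C$, and define
\[
\bar u:=\theta+\zeta(x_1)(k-\theta)\ \mbox{ in }\Omega_{2R},\qquad
\bar u:=\theta\ \mbox{ in }\overline\Omega\setminus\Omega_{2R}.
\]
This function is Lipschitz, with values in $[0,1]$. It equals $1$ on $D_1$, $0$ on $D_2\cup\partial\Omega$, and $k$ in $\Omega_R$. By \eqref{comp}, and because $\rho\ge R$ in $\wO\setminus\Omega_R$,
\begin{equation}\label{ubar1}
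|\nabla\bar u|\le C\rho^{-2}\ \mbox{ in }\Omega,\qquad
|\nabla\bar u|\le C\ \mbox{ in }\Omega\setminus\Omega_R.
\end{equation}
Moreover,
\begin{equation}\label{ubar2}
\int_\Omega|\partial_1\bar u|^2\le C+C\int_{-R}^R\frac{t^2}{\delta(t)}\,dt\le C.
\end{equation}

\subsection{Estimate of $|a_1-a_2|$}

\begin{proof}[Proof of \eqref{p2}]
The fields $\bar u\psi^1$ and $\bar u\psi^2$ are admissible. Insert them in \eqref{weak}, and in the second case apply \eqref{swap} to the term $\partial_1u^1\,\partial_2\bar u$. The result is
\begin{align*}
\mu\int_\Omega\partial_2u^1\,\partial_2\bar u
&=-\int_\Omega\big[(\lambda+2\mu)\partial_1u^1+(\lambda+\mu)\partial_2u^2\big]\,\partial_1\bar u,\\
(\lambda+2\mu)\int_\Omega\partial_2u^2\,\partial_2\bar u
&=-\int_\Omega\big[\mu\,\partial_1u^2+(\lambda+\mu)\partial_2u^1\big]\,\partial_1\bar u.
\end{align*}
The right sides are bounded by \eqref{p1} and \eqref{ubar2}. On the left, the integrals over $\Omega\setminus\Omega_R$ are bounded by \eqref{p1} and \eqref{ubar1}. In $\Omega_R$, the factor $\partial_2\bar u=1/\delta(x_1)$ does not depend on $x_2$. Integrating in $x_2$, we conclude that
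\[
\left|\int_{-R}^R\frac{u(t,h_1(t))-u(t,h_2(t))}{\delta(t)}\,dt\right|\le C.
\]
The numerator equals $a_1-a_2+(b_1h_1(t)-b_2h_2(t))\psi^1-(b_1-b_2)\,t\,\psi^2$. Since $|b_i|\le C$ and $|h_i|\le C\delta$,
\begin{equation}\label{balance}
|a_1-a_2|\int_{-R}^R\frac{dt}{\delta(t)}\le C+C\left|\int_{-R}^R\frac{t\,dt}{\delta(t)}\right|.
\end{equation}
Taylor's formula and \eqref{h} give $|\delta(t)-\delta(-t)|\le C|t|^{2+\gamma}$. Hence, by \eqref{delta},
\begin{equation}\label{odd}
\left|\int_{-R}^R\frac{t\,dt}{\delta(t)}\right|
\le\int_0^R\frac{t\,|\delta(t)-\delta(-t)|}{\delta(t)\delta(-t)}\,dt
\le C\int_0^Rt^{\gamma-1}\,dt\le C.
\end{equation}
On the other hand $\delta\le C\epsilon$ on $[0,\sqrt\epsilon]\subset[0,R]$, so the integral on the left of \eqref{balance} is at least $1/(C\sqrt\epsilon)$. This proves \eqref{p2}.
\end{proof}

\section{Estimate of the local energy}\label{sec4}

\begin{proof}[Proof of \eqref{p3}]
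Write $s:=\rho(z)$. None of the constants below depends on $L$ or $z$. If $Ls\ge R/2$, then \eqref{p1} gives $\|\nabla u\|_{L^2(\Omega)}\le CLs$, and \eqref{p3} holds. Assume from now on that $Ls<R/2$. Then $s<R/4$ and $\epsilon\le s^2\le R^2$, so Section \ref{sec32} and \eqref{p2} apply.

\medskip
\noindent{\bf STEP 1.} A long piece of the gap.

The disk $B:=B_{Ls^2}(z)$ has radius less than $s/2$. Thus $s/2\le\rho\le3s/2<R$ in $B$, and \eqref{neck} shows that $B\subset\Omega$ and $\wO\cap B\subset\Omega_R$. Let $S\supset\wO\cap B$ be the union of those vertical cross-sections of $\Omega_R$ that meet $B$. On each of them, apply \eqref{comp} first at a point of $B$ and then at an arbitrary point. This gives
\begin{equation}\label{S}
\delta(x_1)\le Cs^2\ \mbox{ and }\ \rho(x)\ge s/C\quad\mbox{for }x\in S,
\qquad\mbox{and hence}\quad|S|\le CLs^4.
\end{equation}

\medskip
\noindent{\bf STEP 2.} A comparison function.

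The function
\[
g:=\bar u\,(a_1+b_1\psi^3)+(1-\bar u)(a_2+b_2\psi^3)
\]
agrees with $u$ on $\overline D_1\cup\overline D_2$. By \eqref{p1} and \eqref{p2}, the two rigid displacements differ at $x$ by at most $C(\sqrt\epsilon+|x|)\le C\rho(x)$. So \eqref{ubar1} gives $|\nabla g|\le C/\rho$. In $S$ we therefore have $|\nabla g|\le C/s$ and, by the definition of $M$, $|\nabla u|\le CM/s$. Integrating $\partial_2(u-g)$ upward from $\partial D_2$, over a length at most $Cs^2$, we find
\begin{equation}\label{w}
|u-g|\le C(M+1)s\qquad\mbox{in }S.
\end{equation}

\medskip
\noindent{\bf STEP 3.} Caccioppoli's inequality.

Since $L\ge2$, there is $\eta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $B_{s^2}(z)$ and $|\nabla\eta|\le C/(Ls^2)$. The field $v=\eta^2(u-g)$ is admissible and vanishes in $D_1\cup D_2$. For this $v$, \eqref{weak} reads
\[
\int_{\wO}Q(\eta\nabla u,\eta\nabla u)=\int_{\wO}Q(\eta\nabla u,G),
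\qquad G:=\eta\nabla g-2(u-g)\otimes\nabla\eta.
\]
Here $G=0$ in $\wO\setminus S$, while Step 2 gives $|G|\le Cs^{-1}(1+M/L)$ in $S$. By the Cauchy--Schwarz inequality and \eqref{S},
\[
\|\eta\nabla u\|_{L^2(\wO)}\le C\|G\|_{L^2(S)}
\le C\sqrt L\,s^2\cdot\frac1s\Big(1+\frac ML\Big)
=Cs\Big(\sqrt L+\frac M{\sqrt L}\Big).
\]
This implies \eqref{p3}. Proposition \ref{prop}, and with it Theorem \ref{thm}, is proved.
\end{proof}

\begin{remark}
Convexity served only to provide the geometric facts \eqref{sep} and \eqref{h}--\eqref{delta}. The proof applies unchanged to connected $C^{2,\gamma}$ inclusions for which these hold. The H\"older continuity of the curvature was used only in \eqref{odd}.
\end{remark}

\end{document}
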